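\documentclass[pra,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\epssec}{\varepsilon_{\rm sec}}
\newcommand{\epspe}{\varepsilon_{\rm pe}}
\newcommand{\QX}{Q_{\mathbb X}}
\newcommand{\QZ}{Q_{\mathbb Z}}
\newcommand{\Qtol}{Q_{\rm tol}}
\newcommand{\key}{\mathbf S}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\done}{\hfill$\square$\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Quantum key distribution with tight finite-key security against bounded quantum memory for noisy channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a quantum key distribution session is short and noisy, as during a satellite pass, little or no key can be certified against an unrestricted eavesdropper. More key is available if her quantum memory is limited, but existing analyses either restrict her to individual attacks or give no gain for BB84. Here we determine the finite key length of the efficient BB84 protocol against all attacks that keep at most $q$ qubits when reconciliation begins. The result is a closed formula that interpolates between the individual-attack and Shor--Preskill rates. It exceeds the best general-attack bound by an amount linear in the block length whenever $q$ is below an explicit fraction of that length. An explicit attack shows that both the rate and the leading finite-size correction are optimal. We also prove that, with two-way post-processing and a small but linear memory bound, a key can be distilled at every quantum bit error rate below 25\%. No post-processing tolerates more, and against unlimited memory the limit is 20\%.
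\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant parties, Alice and Bob, turn an exchange of quantum signals into a key unknown to an eavesdropper, Eve~\cite{BB84,rmp}. The measured data are sifted, reconciled and finally compressed by an amount that the security proof prescribes. In satellite and other free-space links, a session lasts minutes and background light raises the quantum bit error rate (QBER). The prescribed compression can then consume the whole key.

Finite-key bounds against general attacks have therefore been refined many times~\cite{tlgr,tl,lim,mannalath,dupuis,rt}. The best one known to us for BB84 is due to Tan, Regula and Tomamichel~\cite{trt}. All these bounds approach the Shor--Preskill rate~\cite{sp} from below, and that rate vanishes at a QBER of 11\%. Two-way post-processing reaches 20\%~\cite{chau}, which was recently shown to be the limit of classical post-processing with announced bases~\cite{mishra,sun}.

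Bacco, Canale, Laurenti, Vallone and Villoresi~\cite{bacco} tested the bound of Ref.~\cite{tlgr} experimentally and obtained no key on their noisiest channel. Since long-lived quantum memories are hard to build, they proposed a weaker requirement, called pragmatic secrecy, and proved a finite-key bound under which a key could still be extracted. Their theorem covers only intercept-and-resend attacks on independently selected qubits. It leaves out most attacks that need no memory, and all attacks that use some.

The natural formulation of their assumption is the bounded-quantum-storage model. For sublinear memory, Damg{\aa}rd {\it et al.}~\cite{dfrss} improved the noise tolerance of several protocols in this model, but not that of BB84. Better asymptotic rates are known if Eve must treat each signal separately~\cite{fuchs,lutk,bocquet}. In that case two-way post-processing even reaches the point where entanglement is lost~\cite{gw,amg}. Generalizing work of Wang~\cite{wang}, the review~\cite{rmp} records the conjecture that individual attacks remain optimal when only the capacity or the lifetime of the memory is bounded. We know of no tight bound, even an asymptotic one, for a memory that grows linearly with the block length.

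In this work we find the key length of the protocol of Refs.~\cite{tlgr,bacco} as a function of Eve's memory size, with no other restriction on her attack, and we give a matching attack. For this protocol the conjecture holds when the memory is sublinear and fails when it is linear. We then show that two-way post-processing tolerates any QBER below 25\% against the same kind of attacker.

\section{Results}

\subsection{Protocol for quantum key distribution}

We consider BB84 with biased basis choices, an ideal single-photon source and ideal qubit measurements. The basis $\mathbb X$ carries the key, and the conjugate basis $\mathbb Z$ is used for testing. The average error rates in the two bases are $\QX$ and $\QZ$.

After $M$ qubits have been received, Alice and Bob announce their bases. They select at random $n$ positions where both used $\mathbb X$ and $k$ positions where both used $\mathbb Z$, and abort if there are too few. The key set and the test set are thus a uniformly random pair of disjoint subsets. The bits of the key set form the sifted keys $\mathbf X$ and $\mathbf X'$. The test bits are published, and the protocol aborts if more than $k\Qtol$ of them disagree.

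Information reconciliation and error verification follow. Apart from public random seeds, their joint transcript has at most $L$ bits. A random binary Toeplitz matrix then compresses $\mathbf X$ to the $\ell$-bit key $\key$.

The statistics of the test enter through one number. Place $w$ errors among the $M$ positions, and let $W_{\rm test}$ and $W_{\rm key}$ count those that fall in the two sets. We define
\begin{equation}\label{eq:pe}
\epspe(\tau)=\max_w\ \mathbb P\,[\,W_{\rm test}\le k\Qtol,\ W_{\rm key}>n\tau\,].
\end{equation}
This quantity is largest for $M=n+k$, where it is a hypergeometric tail that can be evaluated exactly~\cite{mannalath,trt}. For $\tau\ge\Qtol$, Serfling's inequality gives~\cite{tl}
\begin{equation}\label{eq:serfling}
\epspe(\tau)\le\exp\left[-\frac{2nk^2(\tau-\Qtol)^2}{(n+k)(k+1)}\right].
\end{equation}

\subsection{General, pragmatic and bounded-storage secrecy}

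Let $\rho_{\rm SE}$ be the final state of the key and of all that Eve holds, restricted to the event that the protocol does not abort and not renormalized. With $\omega_{\rm S}$ the uniform state, secrecy is measured by
\begin{equation}
\Delta=\tfrac12\,\lVert\rho_{\rm SE}-\omega_{\rm S}\otimes\rho_{\rm E}\rVert_1 .
\end{equation}
\emph{General secrecy} requires $\Delta\le\epssec$ for every attack. By Ref.~\cite{trt}, it holds with $\epssec=\epspe(\tau)+\delta$ if $\tau<1/2$ and
\begin{equation}\label{eq:gs}
\ell\le n\,[1-h_2(\tau)]-L-\log_2\frac1{3\delta^2},
\end{equation}
where $h_2$ is the binary entropy. \emph{Pragmatic secrecy}~\cite{bacco} considers intercept-and-resend attacks only, and allows $\ell\simeq n(1-2\Qtol)-L$ for large blocks.

For \emph{bounded-storage secrecy} we let Eve attack all the signals jointly. She may keep unlimited quantum information until the bases, the two sets and the test results have been announced. Before reconciliation starts, she must apply an operation of her choice whose output is an arbitrary amount of classical data and a quantum register of dimension at most $2^q$. Afterwards she is again unrestricted. We call the key $(\epssec,q)$-BS if $\Delta\le\epssec$ for all such attacks.

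A memory bound that applies earlier, for instance just before the bases are announced~\cite{dfrss}, is a special case. A memory of limited lifetime corresponds to $q=0$, because Alice and Bob can wait before reconciling.

For $0<Q<1/2$ and $0\le\nu\le h_2(Q)$, let $p\in[0,Q]$ solve $h_2(p)=\nu$, and define
\begin{equation}\label{eq:F}
F(Q,\nu)=h_2\!\left(\tfrac12-\sqrt{(Q-p)(1-Q-p)}\right)-\nu .
\end{equation}
Our main result is that $F$ takes the place of $1-h_2$ in eq.~\eqref{eq:gs}. All proofs are given in the Methods section.

\head{Theorem 1}
{\it Let $0<\tau<1/2$, $0\le q\le nh_2(\tau)$ and $0<\delta<1$. Put $\Lambda=\ln(2/\delta)$ and assume $n\ge20\Lambda$. If
\begin{equation}\label{eq:main}
\ell\le nF(\tau,q/n)-L-1.6\,(n\Lambda^2)^{1/3}-2\log_2\frac1\delta ,
\end{equation}
then the key is $(\epssec,q)$-BS with $\epssec=\big(\sqrt{\epspe(\tau)}+\sqrt\delta\,\big)^2+\delta$.}
\medskip

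At $\nu=0$, $F$ is Eve's equivocation under the optimal individual attack of Fuchs {\it et al.}~\cite{fuchs}. At $\nu=h_2(Q)$ it equals $1-h_2(Q)$, and for larger memories one uses eq.~\eqref{eq:gs}. To describe the range in between, put
\begin{equation}\label{eq:par}
r=1-2p,\quad s=1-2Q,\quad u=\sqrt{r^2-s^2},\quad \xi=\frac{\artanh u}{u},\quad \lambda=\frac{\xi\, r}{\artanh r},
\end{equation}
with $\xi=1$ if $u=0$ and $\lambda=0$ if $r=1$. Since $u<r$, we have $0\le\lambda<1$. Differentiating $F=h_2(\frac{1-u}2)-h_2(\frac{1-r}2)$ gives
\begin{equation}\label{eq:der}
\partial_\nu F=-(1-\lambda),\qquad \partial_QF=-\frac{2s\xi}{\ln2}.
\end{equation}
Hence $F(Q,\nu)>1-h_2(Q)$ for every $\nu<h_2(Q)$, and the gain of eq.~\eqref{eq:main} over eq.~\eqref{eq:gs} is linear in $n$. Moreover, $F(Q,\nu)>F(Q,0)-\nu$ for $\nu>0$. The usual rule of subtracting one key bit per stored qubit is therefore never tight.

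The next result shows that Theorem 1 cannot be improved beyond its $n^{1/3}$ term.

\head{Theorem 2}
{\it Fix $0<Q<1/2$, $0\le\nu<h_2(Q)$ and $0<\delta<1$. Let $n,k\to\infty$, with any $M\ge n+k$ and with $\Qtol,\tau\to Q$. Suppose that the transcript is an $L$-bit universal$_2$ hash of $\mathbf X$, and that reconciliation and verification succeed when $\mathbf X'=\mathbf X$. There is a constant $K=K(Q,\nu,\delta)$ such that, for large $n$ and
\begin{equation}\label{eq:conv}
\ell\ge\max\{nF(\tau,\nu)-L,\,0\}+Kn^{1/3},
\end{equation}
some attack with $q\le\nu n$ achieves $\Delta\ge\epspe(\tau)-\delta$.}
\medskip

The choice $\tau=\Qtol-n^{-1/4}-k^{-1/4}$ makes $\epspe(\tau)\to1$. Thus $\Delta\to1$ at any positive rate above $F(Q,\nu)-L/n$.

The two theorems also fix the leading finite-size correction. Take $M=n+k$, $\Qtol=Q$ and $\tau=Q+z\sqrt{Q(1-Q)(1/n+1/k)}$. The maximum in eq.~\eqref{eq:pe} is attained at $w=\lfloor kQ\rfloor+\lfloor n\tau\rfloor+1$, where its two conditions coincide. The hypergeometric central limit theorem then gives $\epspe(\tau)\to1-\Phi(z)$, with $\Phi$ the standard normal distribution function. For fixed $\epssec<1/2$ and $\limsup L/n<F(Q,\nu)$, the largest $(\epssec,\nu n)$-BS key length of the protocol in Theorem 2 is therefore
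\begin{equation}\label{eq:second}
\ell_{\rm opt}=nF(Q,\nu)-L-\big(1+o(1)\big)\,\frac{2s\xi\,n}{\ln2}\sqrt{Q(1-Q)\Big(\frac1n+\frac1k\Big)}\ \Phi^{-1}(1-\epssec).
\end{equation}

We note that $F(Q,0)<1-2Q$, so the pragmatic key length of Ref.~\cite{bacco} does not extend to all attacks without memory. Indeed, an immediate unsharp $\mathbb X$ measurement of each qubit, with error probability $\frac12-\sqrt{Q(1-Q)}$, causes $\QZ=Q$ and leaves Eve an equivocation of only $F(Q,0)$ per bit.

\subsection{Key lengths and noise tolerance}

As an illustration we evaluate eq.~\eqref{eq:main} for the noisiest channel of Ref.~\cite{bacco}, which had $\QX=8.3\%$ and $\QZ=8.1\%$. We take $n=2\cdot10^5$, $k=3\cdot10^4$, $\Qtol=8.6\%$, $\tau=10.8\%$ and $\delta=10^{-12}$, and we assume a leakage $L=n/2\simeq1.21\,nh_2(\QX)$. Eq.~\eqref{eq:serfling} gives $\epspe<1.1\cdot10^{-11}$, so that $\epssec<10^{-10}$. The last two terms of eq.~\eqref{eq:main} add up to less than 950 bits. Rounding down, we obtain the following lengths.
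\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}r}
\hline
Eve's memory & entropy per sifted bit & $\ell$\\
\hline
$q=0$ & 0.700 & 39\,000\\
$q=20\,000$ & 0.643 & 27\,600\\
$q=50\,000$ & 0.580 & 15\,000\\
unlimited, eq.~\eqref{eq:gs} with the same $\tau$ & 0.506 & 1\,100\\
\hline
\end{tabular}
\end{center}
Exact tails would increase all four entries. However, no such refinement can bring eq.~\eqref{eq:gs} above $n[1-h_2(\QZ)]-L<18\,900$. The first two entries exceed even this value.

For $\QX=\QZ$, ideal reconciliation and sublinear memory, the rate of Theorem 1 is positive up to a QBER of $\frac12-\frac{\sqrt2}4\simeq14.6\%$. Noisier channels can be handled by Maurer's advantage distillation~\cite{maurer}, in which the bits are compared in blocks. An eavesdropper who can measure each block jointly does better than one who measures signal by signal~\cite{kasz}. We show that this advantage does not affect the threshold if the blocks are drawn at random after the memory bound has applied.

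\head{Theorem 3}
{\it Let the undisturbed channel be a memoryless Pauli channel with error rates $\QX,\QZ\in(0,1/2]$. If
\begin{equation}\label{eq:region}
\QX+\QZ<\tfrac12 ,
\end{equation}
there are a constant $\nu>0$ and a two-way classical post-processing that, for large $n$, gives an $(\epssec,\nu n)$-BS key of length $\ell\ge\nu n$. Here $\epssec$, the probability of unequal keys, and the probability of aborting on the undisturbed channel all tend to zero. If eq.~\eqref{eq:region} fails, no post-processing gives a key, even for $q=0$.}
\medskip

The symmetric threshold is thus exactly 25\%. By comparison, the pragmatic rate of Ref.~\cite{bacco} vanishes near 17\%, against a much smaller class of attacks.

\section{Discussion}

We have determined how much key efficient BB84 yields against an eavesdropper who is limited only in her quantum memory. The answer is tight in the rate and in the leading finite-size term. Eve needs $h_2(\QZ)$ stored qubits per sifted bit to force the Shor--Preskill rate, and any smaller memory rate leaves Alice and Bob a higher key rate. Theorem 1 changes only the amount of privacy amplification, so it requires no new hardware. Theorem 3 shows that the gap between the 20\% limit of classical post-processing and the 25\% entanglement limit is due entirely to Eve's quantum memory.

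The gains rest on the memory bound, which has to hold at one moment before the classical processing of the sifted key. We claim no improvement against unlimited memory. Theorem 2 concerns reconciliation by hashing and does not exclude gains from other post-processing. The constant $\nu$ in Theorem 3 is not optimized and is very small near the threshold. Finally, our results are theoretical and assume single photons. An application to attenuated lasers would require a decoy-state analysis.

\section{Methods}

\subsection{Entanglement-based description}

We use the equivalent picture in which Eve distributes $M$ qubit pairs, and we postpone the measurement of the key pairs until after her memory bound. For one pair, let $x$ be Alice's $\mathbb X$ outcome and let $e=x\oplus x'$ be the bit error. The product of Alice's and Bob's $\mathbb Z$ observables flips $x$ and preserves $e$.

We may therefore measure the error string $\mathbf e$ first and give it to Eve. There remain $n$ effective qubits with basis $\ket x$, $x\in\{0,1\}^n$. We write $X_i\ket x=(-1)^{x_i}\ket x$, and $Z_i$ for the operator that flips $x_i$. The number of phase errors is
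\begin{equation}
W=\sum_{i=1}^n\frac{1-Z_i}2 .
\end{equation}
Eve's local operations do not change the joint statistics of $W$ and the test. By eq.~\eqref{eq:pe}, the probability that the test passes and $W>n\tau$ is at most $\epspe(\tau)$.

Given all classical data, the effective qubits and Eve's register $E$ are in some mixed state. We decompose it into pure states and give Eve the index as well, which can only increase $\Delta$. Her classical data $V$ then label unit vectors $\psi_v\in(\mathbb C^2)^{\otimes n}\otimes\mathbb C^D$, with $D\le2^q$.

\subsection{Classical post-processing}

We use three known facts. Here $H_{\min}^\varepsilon$ is the min-entropy smoothed in purified distance, and $H_\alpha$ is the optimized sandwiched conditional R\'enyi entropy.

(i) Let $\mathbf X$ and $EV$ be in a normalized state, and let $0\le\varepsilon<1$. After an $L$-bit transcript, a possible abort and Toeplitz hashing,
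\begin{equation}\label{eq:lhl}
\Delta\le\varepsilon^2+2^{[\ell+L-H_{\min}^\varepsilon(\mathbf X|EV)]/2}.
\end{equation}
This is trivial if the protocol accepts with probability at most $\varepsilon^2$. Otherwise it follows from Theorem 1 of Ref.~\cite{trt}, since restricting to a classical event without renormalizing does not lower $H_{\min}^\varepsilon$, and $L$ classical bits lower it by at most $L$~\cite{tl}.

(ii) For $1<\alpha\le2$ and $0<\varepsilon<1$, one has $H_{\min}^\varepsilon\ge H_\alpha-\log_2(2/\varepsilon^2)/(\alpha-1)$. For classical $V$, one has $H_\alpha(\mathbf X|EV)\ge\min_vH_\alpha(\mathbf X|E)_{\psi_v}$~\cite{book}.

(iii) For a pure state on $ABC$ and $1/\alpha+1/\beta=2$, one has $H_\alpha(A|B)=-H_\beta(A|C)$~\cite{book}.

\subsection{Proof of bounded-storage secrecy}

The core of the proof is an uncertainty relation for side information of bounded dimension.

\head{Lemma 1}
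{\it Let $0<\tau<1/2$, $0\le\nu\le h_2(\tau)$ and $D\le2^{\nu n}$. Let $\psi\in(\mathbb C^2)^{\otimes n}\otimes\mathbb C^D$ be a unit vector supported on $W\le n\tau$. For $0<\gamma\le1/2$ and $\alpha=1/(1-\gamma)$,}
\begin{equation}\label{eq:ur}
H_\alpha(\mathbf X|E)_\psi\ge nF(\tau,\nu)-\frac{n\gamma^2}{5\ln2}.
\end{equation}

For $D=1$ and $\gamma\to0$, this follows from Samorodnitsky's logarithmic Sobolev inequality on the cube~\cite{sam} (see also~\cite{ps}), or from the additivity of the coherence of formation~\cite{wy}. The tensorization in Step 2 below is King's argument for entanglement-breaking maps~\cite{king}.

\head{Proof of Lemma 1}
We use the parameters \eqref{eq:par} with $Q=\tau$, and set $c=\xi s$ and $b_0=\artanh u$. Since $s\le\sqrt{1-u^2}=1/\cosh b_0$, we have $0<c\le b_0/\sinh b_0\le1$. Expressions at $b_0=0$ or $\lambda=0$ are understood as limits.

\emph{Step 1: separating the memory from the phase errors.}
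Let $\rho$ be the state of the $n$ qubits, and let $1/\beta=1+\gamma$. Copy $x$ coherently into a second register and apply fact (iii). The resulting state is supported on the span of the vectors $\ket x\ket x$. For any state $\sigma$ of the copy, the compression of $I\otimes\sigma^\gamma$ to this span is diagonal, with entries $\bra x\sigma^\gamma\ket x\le\bra x\sigma\ket x^\gamma$. Hence
\begin{equation}\label{eq:dual}
2^{-\gamma H_\alpha(\mathbf X|E)}=\max_\sigma\ \lVert\sigma^{\gamma/2}\rho^{1/2}\rVert_{2\beta}^2 ,
\end{equation}
where $\sigma$ ranges over states diagonal in the basis $\ket x$, and the norms are Schatten norms.

Let $\Gamma=\exp(\gamma c\sum_iZ_i)$ and $\kappa=1/(\lambda\gamma)$. Let $\Pi$ be the projector on the support of $\rho$, whose rank is at most $D$. We write
\[
\sigma^{\gamma/2}\rho^{1/2}=(\sigma^{\gamma/2}\Gamma^{1/2})(\Gamma^{-1/2}\rho^{1/2})\,\Pi
\]
and apply H\"older's inequality with $\frac1{2\beta}=\frac{\lambda\gamma}2+\frac12+\frac{(1-\lambda)\gamma}2$. This gives
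\begin{equation}\label{eq:holder}
\lVert\sigma^{\gamma/2}\rho^{1/2}\rVert_{2\beta}^2\le\lVert\Gamma^{1/2}\sigma^\gamma\Gamma^{1/2}\rVert_\kappa\ \Tr(\rho\,\Gamma^{-1})\ D^{(1-\lambda)\gamma}.
\end{equation}
The support condition gives $\Tr(\rho\,\Gamma^{-1})\le e^{-\gamma csn}$.

\emph{Step 2: reduction to one qubit.}
For positive semidefinite $R_0,R_1,N_0,N_1$ we have
\begin{equation}\label{eq:king}
\Big\lVert\sum_xR_x\otimes N_x\Big\rVert_\kappa\le\Big\lVert\sum_x\lVert N_x\rVert_\kappa\,R_x\Big\rVert_\kappa .
\end{equation}
To see this, absorb the norms into the $R_x$, so that $\Tr N_x^\kappa=1$. Let $B$ be the block row $(R_0^{1/2},R_1^{1/2})$, and let $N=\bigoplus_xI\otimes N_x$. The operator on the left is $(B\otimes I)N(B^\dagger\otimes I)$. By the Lieb--Thirring inequality, the trace of its $\kappa$-th power is at most
\[
\Tr\big[\big((B^\dagger B)^\kappa\otimes I\big)N^\kappa\big]=\Tr(B^\dagger B)^\kappa=\Tr(R_0+R_1)^\kappa .
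\]

Now take $R_x=e^{\gamma cZ/2}\proj xe^{\gamma cZ/2}$. Let $C$ be the smallest constant such that $\lVert f_0R_0+f_1R_1\rVert_\kappa\le C\lVert f\rVert_{1/\gamma}$ for all $f\ge0$. Induction on $n$ with eq.~\eqref{eq:king} gives
\[
\Big\lVert\sum_xf_x\,R_{x_1}\otimes\dots\otimes R_{x_n}\Big\rVert_\kappa\le C^n\lVert f\rVert_{1/\gamma}.
\]
With $f_x=\bra x\sigma\ket x^\gamma$, the first factor in eq.~\eqref{eq:holder} is at most $C^n$. Therefore
\begin{equation}\label{eq:single}
-H_\alpha(\mathbf X|E)\ln2\le n\left[\frac{\ln C}\gamma-cs+(1-\lambda)\nu\ln2\right].
\end{equation}

By scaling and symmetry, it suffices to consider $f=(e^{\gamma b},e^{-\gamma b})$ with $b\ge0$. The matrix $f_0R_0+f_1R_1=e^{\gamma cZ/2}e^{\gamma bX}e^{\gamma cZ/2}$ has determinant one. Computing its trace shows that its eigenvalues are $e^{\pm\gamma m}$, where $m=m(b)>0$ solves
\begin{equation}\label{eq:pyth}
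\cosh\gamma m=\cosh\gamma b\,\cosh\gamma c .
\end{equation}
Thus $\gamma^{-1}\ln C=\sup_{b\ge0}G(b)$, with
\begin{equation}
G(b)=\lambda\ln[2\cosh(m/\lambda)]-\ln[2\cosh b].
\end{equation}
Let $G_0$ be the same function with $m$ replaced by $\bar m=\sqrt{b^2+c^2}$.

\emph{Step 3: the maximum of $G_0$.}
We have $G_0'(b)=b\,[\tanh(\bar m/\lambda)/\bar m-\tanh(b)/b]$. For $b>0$ its sign is opposite to that of
\[
\chi(b)=\bar m^2\coth^2(\bar m/\lambda)-b^2\coth^2b .
\]
The function
\[
\varphi(b)=\frac{d\,(b^2\coth^2b)}{d\,(b^2)}=\sum_{j\ge1}\frac{2\tanh^{2j-2}b}{4j^2-1}
\]
is increasing, and $\bar m/\lambda\ge b$. So $d\chi/d(b^2)=\varphi(\bar m/\lambda)-\varphi(b)\ge0$.

At $b=b_0=\xi u$ we have $\bar m=\xi r$ and $\bar m/\lambda=\artanh r$, so $\chi(b_0)=\xi^2-\xi^2=0$. Hence $b_0$ is a global maximum of $G_0$. The identity $\ln[2\cosh(\artanh y)]=h_2(\frac{1-y}2)\ln2+y\artanh y$, together with $\xi(r^2-u^2)=cs$, gives
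\begin{equation}\label{eq:G0}
G_0(b_0)=cs+\Big[\lambda\nu-h_2\Big(\frac{1-u}2\Big)\Big]\ln2 .
\end{equation}

\emph{Step 4: comparing $G$ with $G_0$.}
Let $\Psi(y)=\cosh\sqrt y$. Comparing power series shows that $\Psi''\le\Psi'/6$ for $y\ge0$, so $\Psi(6\ln t)$ is concave for $t\ge1$. Put $y=\gamma^2\bar m^2$ and $d=2\gamma^2bc\le y$. By eq.~\eqref{eq:pyth} and Jensen's inequality,
\[
\Psi(\gamma^2m^2)=\frac{\Psi(y+d)+\Psi(y-d)}2\le\Psi\big(y+6\ln\cosh(d/6)\big)\le\Psi(y+d^2/12).
\]
So $m^2\le\bar m^2+\gamma^2b^2c^2/3$, which implies $m\le\bar m+\gamma^2bc^2/6$. The function $m\mapsto\lambda\ln[2\cosh(m/\lambda)]$ is increasing with slope at most one, and hence
\begin{equation}\label{eq:GG}
G(b)\le G_0(b)+\gamma^2bc^2/6 .
\end{equation}

It remains to exclude large $b$. Differentiating eq.~\eqref{eq:pyth} gives
\[
m'(b)^2=\frac{\sinh^2\gamma b}{\sinh^2\gamma b+\tanh^2\gamma c}.
\]
Since $G'\le m'-\tanh b$, we have $G'(b)\le0$ whenever $\sinh\gamma b\le\tanh\gamma c\,\sinh b$. For $\gamma\le1/2$ and $c\le1$, we have $\sinh\gamma b\le2\gamma\sinh(b/2)$ and $\tanh\gamma c\ge2\gamma c\tanh\frac12\ge\gamma c/1.09$. The condition therefore holds if $c\cosh(b/2)\ge1.09$, and in particular if $c(1+b^2/8)\ge1.09$.

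The supremum of $G$ is thus attained in the range
\[
b^2c^4\le8c^3(1.09-c)\le\tfrac{27}{32}(1.09)^4<(6/5)^2 .
\]
By eq.~\eqref{eq:GG}, $\sup G\le G_0(b_0)+\gamma^2/5$. Substituting this and eq.~\eqref{eq:G0} into eq.~\eqref{eq:single} gives eq.~\eqref{eq:ur}. \done

\head{Proof of Theorem 1}
Let $P$ be the probability that the test passes, and put $\varepsilon=(\sqrt{\epspe}+\sqrt\delta)/\sqrt P$. If $\varepsilon\ge1$, then $\Delta\le P\le\epssec$.

Otherwise, condition on passing. Projecting on $W\le n\tau$ and renormalizing moves the state by at most $\sqrt{\epspe/P}$ in purified distance. Lemma 1 applies to every branch of the projected state. We use fact (ii) with smoothing parameter $\sqrt\delta$, the triangle inequality, and $1/(\alpha-1)\le1/\gamma$. This gives
\begin{equation}
H^\varepsilon_{\min}(\mathbf X|EV)\ge nF(\tau,q/n)-\frac1{\ln2}\left(\frac{n\gamma^2}5+\frac\Lambda\gamma\right).
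\end{equation}
Choose $\gamma=(5\Lambda/2n)^{1/3}$, which is at most $1/2$ because $n\ge20\Lambda$. The subtracted term becomes
\[
\frac{3}{2\ln2}\Big(\frac25\Big)^{1/3}(n\Lambda^2)^{1/3}\le1.6\,(n\Lambda^2)^{1/3}.
\]
Eqs.~\eqref{eq:lhl} and \eqref{eq:main} now give $\Delta\le P(\varepsilon^2+\delta)\le\epssec$. \done

\subsection{Proof of optimality}

The attack steers the effective qubits into a spin-squeezed state~\cite{ku} of definite total spin. Eve stores only a purification of the multiplicity space of that spin.

\head{Proof of Theorem 2}
We may assume $\epspe(\tau)>\delta$. Let $w$ attain the maximum in eq.~\eqref{eq:pe}. Each of the two conditions there has probability above $\delta$, so Hoeffding's inequality forces $w/M\to Q$.

\emph{Step 1: the interaction.}
Let $\Omega=\lceil n^{1/3}\rceil$. Define $f(d)=\sqrt{8/(3\Omega)}\,\sin^2(\pi d/\Omega)$ for integers $0\le d\le\Omega$, and $f(d)=0$ otherwise. Then $\sum_df(d)^2=1$, and the second difference of $f$ has Euclidean norm $O(\Omega^{-2})$.

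Eve prepares $M$ ancillas in the state
\[
\sum_df(d)\binom M{w+d}^{-1/2}\sum_{|z|=w+d}\ket z ,
\]
where $|z|$ is the Hamming weight. Controlled on $z_i$, she applies a phase flip to signal $i$. This leaves $\mathbf X'=\mathbf X$ and produces the pattern $z$ of $\mathbb Z$ errors. Once the key set is announced, she measures the ancillas outside it.

Write the weight of the pattern she finds as $w-m_0$. The joint probability of this pattern and of $d$ is $f(d)^2\binom n{m_0+d}/\binom M{w+d}$. Suppose that $|m_0-nw/M|\le n^{3/5}$. Raising $d$ by one then multiplies the ratio of binomials by
\[
\frac{n-m_0-d}{m_0+d+1}\cdot\frac{w+d+1}{M-w-d}=1+O(n^{-2/5}).
\]
So the ratio is constant over $0\le d\le\Omega$, up to a factor $1+O(n^{-1/15})$. For a uniformly random pattern of weight $w$, this range of $m_0$ has probability $1-o(1)$.

Up to an error $o(1)$ in trace distance, we may therefore assume two things. First, the outside pattern has the same law as for total weight exactly $w$. Second, given that pattern, Eve purifies the state
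\begin{equation}\label{eq:window}
\rho=\sum_df(d)^2\,\frac{\Pi_{m_0+d}}{\Tr\Pi_{m_0+d}},
\end{equation}
where $\Pi_m$ projects on $W=m$.

Let $\mathcal E$ be the event that the test passes, that $m_0>n\tau$, and that $m_0$ lies in the above range. It has probability at least $\epspe(\tau)-o(1)$, and Eve knows whether it occurred. Outside $\mathcal E$ she discards her ancillas. From now on we condition on $\mathcal E$.

\emph{Step 2: the compression.}
Let $j=\lfloor np\rfloor$, where $h_2(p)=\nu$ and $p<Q$. The subspace of total spin $n/2-j$ factorizes as $\mathbb C^{n-2j+1}\otimes\mathbb C^D$, with $D=\binom nj-\binom n{j-1}$. We have $2^{\nu n-O(\log n)}\le D\le2^{\nu n}$.

The first factor has a basis $\ket m$, $j\le m\le n-j$, of eigenvectors of $W$. On it, the operator $J=\frac12\sum_iX_i$, whose value on $\ket x$ is $n/2-|x|$, acts as
\begin{equation}\label{eq:spin}
J\ket m=\tfrac12\big(a_m\ket{m+1}+a_{m-1}\ket{m-1}\big),\qquad a_m=\sqrt{(m-j+1)(n-j-m)} .
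\end{equation}
Put $\ket\phi=\sum_df(d)\ket{m_0+d}$ and $\rho'=\proj\phi\otimes I/D$.

For $y\in\{0,1\}^n$ let $Z^y=\prod_iZ_i^{y_i}$. The average of $Z^y\rho'Z^y$ over $y$ is diagonal in the common eigenbasis of the $Z_i$. It is also permutation invariant and has the same distribution of $W$ as $\rho$, so it equals $\rho$.

All purifications of $\rho$ are related by isometries on Eve's side. She can therefore obtain a classical string $y$ and a register of dimension $D$ that purifies $Z^y\rho'Z^y$. This register is maximally mixed, and it is all the quantum information she stores. Since $y$ only shifts $x$ by a known string, we take $y=0$.

\emph{Step 3: the likely values of $x$.}
Let $a=a_{m_0}$. Since $m_0/n\to Q>p$, we have $a_m=a+O(\Omega)$ throughout the window. By eq.~\eqref{eq:spin}, $(J-a)\phi$ is $a/2$ times the second difference of $f$, plus a vector of norm $O(\Omega)$. Thus
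\[
\lVert(J-a)\phi\rVert=O(n\Omega^{-2}+\Omega)=O(n^{1/3}).
\]
By Chebyshev's inequality, for a suitable constant $K_1$, the string $x$ lies in
\[
\mathcal B=\{x:\ |x|\le n/2-a+K_1n^{1/3}\}
\]
with probability at least $1-\delta/4$. Since $n\tau<m_0<n/2$, we have $a\ge n\sqrt{(\tau-p)(1-\tau-p)}$. The entropy bound on the size of a Hamming ball then gives, for a constant $K_2$,
\begin{equation}\label{eq:list}
|\mathcal B|/D\le2^{nF(\tau,\nu)+K_2n^{1/3}} .
\end{equation}

\emph{Step 4: distinguishing the key from a uniform string.}
Let $\ket{g_x}$ be Eve's normalized state given $x$. Given the seeds, the transcript and a candidate key, let $A$ be the sum of $\proj{g_{\tilde x}}$ over all $\tilde x\in\mathcal B$ consistent with them. Consider the test $T=A(A+\zeta)^{-1}$, with $\zeta=\delta/4$.

If the candidate is the real key and $x\in\mathcal B$, then $A\ge\proj{g_x}$. Operator monotonicity gives $\bra{g_x}T\ket{g_x}\ge1/(1+\zeta)$. So the real key is accepted with probability at least $1-\delta/2$.

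An independent uniform candidate equals the real key with probability $2^{-\ell}$. Otherwise only strings $\tilde x\ne x$ contribute to $A$, each with probability at most $2^{-L-\ell}$. The average over $x$ of $|\langle g_x|g_{\tilde x}\rangle|^2$ is $1/D$, and $T\le A/\zeta$. So the uniform candidate is accepted with probability at most
\[
2^{-\ell}+\frac{2^{-L-\ell}\,|\mathcal B|}{\zeta D}.
\]
By eqs.~\eqref{eq:conv} and \eqref{eq:list}, this is $o(1)$ for $K=K_2+1$. Hence, for large $n$,
\[
\Delta\ge\epspe(\tau)(1-\delta/2)-o(1)\ge\epspe(\tau)-\delta .
\]
\done

\subsection{Proof of the noise threshold}

Assume eq.~\eqref{eq:region}. Choose $\QX'>\QX$, $\QZ'>\QZ$ and $\beta_0,\beta_1,\beta_2$ such that
\[
\QX<\beta_2<\beta_1<\beta_0=1-\QX'-2\QZ' .
\]
For a block length $b$, put
\begin{equation}\label{eq:theta}
\theta=\tfrac12(\beta_1-\beta_2)\,\beta_2^{\,b}\,e^{-\sqrt{2b/\beta_2}} .
\end{equation}
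Since $\beta_2>\QX$, we can fix $b$ so large that $2\QX^b<1/2$ and $h_2(2\QX^b)<\theta/8$. Fix an integer $R\ge16b/\theta^2$, and let $m=\lfloor n/(2bR)\rfloor$.

The protocol is as follows. Alice and Bob test $\lceil\sqrt n\,\rceil$ random positions outside the key set in each basis, with thresholds $(\QX+\QX')/2$ and $(\QZ+\QZ')/2$. After the memory bound has applied, Alice announces a uniformly random permutation $\pi$ of the key set. Its first $mb$ entries form a set $T$, divided into blocks $B_1,\dots,B_m$ of length $b$. For each block she announces the parities of its first bit with each of the others. Bob accepts the block if his own parities agree. Each party keeps the first bit of every accepted block and a zero for every rejected one. These $m$-bit strings are then reconciled, verified and hashed.

In the analysis Eve knows $\mathbf e$, and hence the set $\mathcal G$ of error-free positions and all of Bob's replies. We also give her $Y=(Y_1,\dots,Y_m)$. Here $Y_j$ consists of the parities of $B_j$ if $B_j\subseteq\mathcal G$, and of all Alice's bits in $B_j$ otherwise. Given $\mathbf e$, $\pi$ and $Y$, Alice's $m$-bit string is in one-to-one correspondence with the restriction $\mathbf X_T$. We define $N=\sum_{i\in\mathcal G}Z_i$.

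The first lemma uses the known fact that revealing a random set of coordinates nearly decorrelates the others~\cite{montanari,ragtan}.

\head{Lemma 2}
{\it Let $P$ be a distribution on $\{0,1\}^n$ such that the vector $\sqrt P$ satisfies $\bra{\sqrt P}N\ket{\sqrt P}\ge\beta_1n$. If $n$ is large enough, independently of $P$ and $\mathcal G$, then the Shannon entropy under $P$ satisfies $H(\mathbf X_T|Y,\pi)\ge\theta m$.}

\head{Proof of Lemma 2}
All entropies are conditioned on the choice of positions. Let $\eta(a)$ be the average of $H(\mathbf X_i|\mathbf X_U)$ over sets $U$ of size $a$ and over $i\notin U$. This function is nonincreasing, with values in $[0,1]$. Put $t=mb$, so that $Rt\le n/2$. Some $a\in\{0,t,\dots,(R-1)t\}$ satisfies $\eta(a)-\eta(a+t)\le1/R$.

Take $U$ uniformly at random, of this size and disjoint from $T$. The chain rule gives $H(\mathbf X_T|\mathbf X_U)\ge t\eta(a)-t/R$. For a single block $B$ it gives
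\begin{equation}\label{eq:block}
b\eta(a)-b/R\le H(\mathbf X_B|\mathbf X_U)\le b\eta(a).
\end{equation}
Therefore
\begin{equation}\label{eq:split}
H(\mathbf X_T|Y)\ge H(\mathbf X_T|\mathbf X_U)-\sum_jH(Y_j|\mathbf X_U)\ge m\,\big[H(\mathbf X_{B_1}|Y_1,\mathbf X_U)-b/R\big].
\end{equation}
By eq.~\eqref{eq:block} and Pinsker's inequality, the law of a block given $\mathbf X_U$ is on average within total variation distance $\sqrt{b/R}\le\theta/4$ of the product of its marginals. We first bound the error in guessing the block under this product law.

Fix $U$ and $\mathbf X_U$, and let $p_i$ be the conditional probability that $x_i=1$. Put $z_i=2\sqrt{p_i(1-p_i)}$ for $i\in\mathcal G$, and $z_i=0$ otherwise. Define $l_i\ge0$ by $z_i=1/\cosh l_i$. For a block $B\subseteq\mathcal G$, the parities leave two candidates, a string $x$ and its complement $\bar x$. Under the product law $\tilde P$, the best guess is wrong with probability
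\begin{equation}\label{eq:guess}
\frac12\sum_{x\in\{0,1\}^B}\min\{\tilde P(x),\tilde P(\bar x)\}
=\frac12\Big(\prod_{i\in B}z_i\Big)\,\mathbb E\,e^{-|\sum_i\pm l_i|}
\ge\frac12\Big(\prod_{i\in B}z_i\Big)\,e^{-(\sum_il_i^2)^{1/2}},
\end{equation}
where the expectation is over independent uniform signs. The last expression is zero if $B\not\subseteq\mathcal G$, so it is a lower bound for every block.

Let $\bar z$ be the average of $z_i$ over $i\notin U$. At a cost $O(b^2/n)$, we may draw the positions of $B$ independently. Reweight each position by $z_i/\bar z$. Since $z_il_i^2\le2$, the reweighted mean of $l_i^2$ is at most $2/\bar z$. By Jensen's inequality, the average over $B$ of the last expression in eq.~\eqref{eq:guess} is at least $\frac12\bar z^{\,b}e^{-\sqrt{2b/\bar z}}$.

For $i\in\mathcal G\setminus U$, the Cauchy--Schwarz inequality shows that the mean of $z_i$ over $\mathbf X_U$ is at least $\bra{\sqrt P}Z_i\ket{\sqrt P}$. So the mean of $\bar z$ is at least $\beta_1$. Since $\bar z\le1$, we have $\bar z\ge\beta_2$ with probability at least $\beta_1-\beta_2$.

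By eq.~\eqref{eq:theta}, the average guessing error is at least $\theta-o(1)$ under the product law. It is thus at least $3\theta/4-o(1)$ under the true law. The entropy of a binary variable is at least twice its guessing error, so $H(\mathbf X_{B_1}|Y_1,\mathbf X_U)\ge3\theta/2-o(1)$. Since $b/R\le\theta/4$, eq.~\eqref{eq:split} proves the lemma. \done

The second lemma turns this average statement into one that holds with high probability. It uses the link between uncertainty relations and eigenvalues of induced subgraphs of the cube, as in Refs.~\cite{ft,sam}.

\head{Lemma 3}
{\it Let $\psi\in(\mathbb C^2)^{\otimes n}\otimes\mathbb C^D$ be a unit vector supported on $N\ge\beta_0n$, and let $P$ be its distribution of $x$. The probability over $x$ and $\pi$ that $P(x_T|Y,\pi)>2^{-\theta m/2}$ tends to zero, uniformly in $\psi$ and $\mathcal G$.}

\head{Proof of Lemma 3}
For each $(Y,\pi)$, list the values of $x_T$ whose conditional probability exceeds $2^{-\theta m/2}$. Each list has at most $2^{\theta m/2}$ entries. Let $\mathcal A$ be the set of strings $x$ for which $x_T$ is listed for at least a fraction $1/n$ of the permutations. The probability in the lemma is at most $1/n+P(\mathcal A)$.

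Let $d=\lceil n^{2/3}\rceil$, and let $\mathcal A^+$ be the set of strings within Hamming distance $d$ of $\mathcal A$. We claim that every distribution on $\mathcal A^+$ has
\begin{equation}\label{eq:desc}
H(\mathbf X_T|Y,\pi)\le\theta m/2+o(n).
\end{equation}
We use Maurey's inequality~\cite{maurey}: a function of a uniformly random permutation that is 1-Lipschitz in Hamming distance deviates from its mean by $y$ or more with probability at most $2e^{-c_0y^2/n}$, where $c_0>0$ is an absolute constant. Apply it to the distance from a set of permutations of measure at least $1/n$. The mean distance is $O(\sqrt{n\log n})$, so all but a fraction $o(1)$ of the permutations are within distance $d$ of the set.

Now let $x\in\mathcal A^+$, and choose $x^*\in\mathcal A$ within distance $d$ of $x$. For all but a fraction $o(1)$ of the permutations $\pi$, there is a $\pi^*$ within distance $d$ of $\pi$ for which $x^*$ is listed. Given $\pi$ and $Y$, we describe $x_T$ as follows.

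We first specify $\pi^*$, the string $x\oplus x^*$, and the bits of $x^*$ in those blocks of $\pi$ and of $\pi^*$ where the two permutations differ. This takes $O(d\log n)$ bits. Since $Y$ is linear in $x$, these data determine the value of $Y$ for $(x^*,\pi^*)$. An index in the corresponding list then gives $x^*$ on the remaining blocks, and hence $x_T$. For the exceptional $\pi$ we write $x_T$ in full. The mean length of this description proves eq.~\eqref{eq:desc}.

Let $N^+$ be the compression of $N$ to the span of the strings in $\mathcal A^+$. Its entries are nonnegative, so its norm equals $\bra{\sqrt{P^+}}N\ket{\sqrt{P^+}}$ for some distribution $P^+$ on $\mathcal A^+$. Lemma 2 and eq.~\eqref{eq:desc} imply that $\lVert N^+\rVert<\beta_1n$ for large $n$.

Let $\Pi_{\mathcal A}$ project on the strings in $\mathcal A$. Each application of $N$ changes one bit, so $\Pi_{\mathcal A}N^d=\Pi_{\mathcal A}(N^+)^d$. The operator $N$ is invertible on the subspace $N\ge\beta_0n$, which supports $\psi$. Hence
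\[
\sqrt{P(\mathcal A)}=\lVert\Pi_{\mathcal A}N^dN^{-d}\psi\rVert\le(\beta_1/\beta_0)^d\to0 .
\]
\done

\head{Proof of Theorem 3}
Consider first the undisturbed channel. Both tests pass with probability $1-o(1)$. The two $m$-bit strings differ only at blocks whose bits are all wrong, and with probability $1-o(1)$ there are at most $2m\QX^b$ of them. A random linear hash of $\lceil mh_2(2\QX^b)+\sqrt m\,\rceil$ bits then lets Bob correct his string with probability $1-o(1)$. A further hash of $\lceil\sqrt m\,\rceil$ bits bounds the probability of accepting unequal keys by $2^{-\sqrt m}$, under any attack. Thus $L\le\theta m/8$ for large $n$.

For secrecy, set $\ell=\lfloor\theta m/8\rfloor$ and $\nu=\theta/(20bR)$, so that $q=\nu n\le\ell$ for large $n$. Since $\Delta$ is at most the probability of passing the tests, we may assume that this probability is bounded away from zero, and we condition on passing. By random sampling, the state is then within purified distance $o(1)$ of one in which $|\mathbf e|\le n\QX'$ and $W\le n\QZ'$. Each branch $\psi_v$ of the latter state is supported on
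\[
N\ge|\mathcal G|-2W\ge\beta_0n .
\]
By Lemma 3, removing the listed values of $x_T$ changes the state by a further $o(1)$.

For each remaining value, Eve's unnormalized state given $(v,\pi,Y)$ has trace at most $2^{-\theta m/2}$. It is therefore bounded by $2^{q-\theta m/2}\,I/D$. This shows that
\[
H_{\min}^{\varepsilon}(\mathbf X_T|E,V,Y,\pi)\ge\theta m/2-q\ge3\theta m/8
\]
for some $\varepsilon=o(1)$. Eq.~\eqref{eq:lhl} now gives $\Delta\le o(1)+2^{-\theta m/16}$.

Finally, suppose that $\QX+\QZ\ge1/2$. Eve measures each qubit in $\mathbb X$ with probability $2\QZ$ and in $\mathbb Z$ otherwise, and resends her outcome. This gives error rate $\QZ$ in the $\mathbb Z$ basis and $1/2-\QZ\le\QX$ in the $\mathbb X$ basis. Additional random flips of the $\mathbb X$ value raise the latter to $\QX$. The attack uses no memory, reproduces the observed statistics and breaks entanglement, so no key can be distilled~\cite{curty}. \done

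\end{document}
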